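\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\newcommand{\KL}{\mathrm{KL}}
\newcommand{\KLinf}{\mathrm{KL}_{\mathrm{inf}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Ssf}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dstar}{d_{\star}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
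\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The stationary reverse information projection\\ and the optimal betting growth rate for dependent data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast wealth can grow when betting against a composite null on dependent data. The alternative $Q$ is any stationary law. The null is any class that stays true when one conditions on the past and restarts the clock, such as an arbitrary class of i.i.d., Markov or hidden Markov laws. We prove that a \emph{stationary reverse information projection} always exists. This is a single forecasting rule that no $e$-variable, of any horizon, can tell apart from the null, and whose one-step divergence from $Q$ is exactly the optimal growth rate. No reference measure, topology, convexity or mixing is assumed. From it we derive a Shannon--McMillan--Breiman theorem for numeraire $e$-variables, Stein's lemma with a strong converse, and a necessary and sufficient condition for power-one tests. The projection inherits the symmetries of the problem, which gives explicit formulas. Against any i.i.d.\ null and under any ergodic alternative, the rate is the multi-information rate plus a one-observation $\KL$ projection. For i.i.d.\ alternatives this removes the limit from the formula of Ram and Ramdas.
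\end{abstract}

\section{Introduction}

A forecaster announces a set $\Pcal$ of possible laws for a time series $X_1,X_2,\dots$. A skeptic thinks that the series follows $Q$, and backs this opinion with bets that are at best fair under every law in $\Pcal$. How fast can the skeptic's wealth grow?

For a fixed number $n$ of observations, Larsson, Ramdas and Ruf \cite{LRR} gave a complete answer. There is a best bet $E_n^\star$, the numeraire. Its expected logarithm $a_n$ is the divergence from $Q$ to a least favourable measure, the reverse information projection (RIPr). When both hypotheses are i.i.d., Ram and Ramdas \cite{RR} showed that the best asymptotic growth rate is
\[
\dstar=\lim_{n\to\infty}\frac{a_n}{n},
\]
and that it can be smaller than the classical benchmark $\KLinf$. Ramdas \cite{Ramdas} and Degenne and Serr\'e \cite{DS} then showed that the same constant governs stopping times, change detection and Stein's lemma.

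Two things are missing from this picture. First, it rests on independence, while sequential methods are often wanted for time series. Second, $\dstar$ is defined as a limit of projections that change with $n$ and need not fit together. One would like a single least favourable object, valid for all $n$, whose divergence from $Q$ is $\dstar$. This paper supplies both.

We let $Q$ be any stationary law. Of the null we ask only that it be \emph{restartable}: a bet that is valid at time zero remains valid if it is placed later, whatever has been seen in the meantime. Theorem~\ref{thm:ripr} shows that, in the notation of conditional laws,
\begin{equation}\label{eq:intro}
\boxed{\ \dstar=\min_{R}\ \E_Q\,\KL\bigl(Q(\,\cdot\mid X_0,X_{-1},\dots)\,\big\|\,R(\,\cdot\mid X_0,X_{-1},\dots)\bigr).\ }
\end{equation}
Here $R$ ranges over the time-invariant, possibly subprobability, forecasting rules that pass every $e$-variable of the null, started from almost any past. The minimum is attained, and we call a minimizer a \emph{stationary RIPr}. Thus the composite problem is always at least as hard as one simple problem with the same rate. Theorem~\ref{thm:smb} deduces that, for ergodic $Q$,
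\[
\frac1n\log E_n^\star\longrightarrow\dstar\qquad Q\text{-almost surely}.
\]
An $e$-process in the original filtration attains this rate, and none exceeds it, even along a subsequence.

The construction respects symmetry, so the infinite past in \eqref{eq:intro} often disappears. Consider the setting of \cite{RR}, an arbitrary set $\Pcal_1$ of laws for one observation, and let $Q$ be any ergodic law with marginal $Q_1$. Theorem~\ref{thm:iid} gives
\[
\dstar=I(Q)+\min_{R\in\overline{\Pcal}_1}\KL(Q_1\|R),
\]
where $I(Q)$ is the multi-information rate and $\overline{\Pcal}_1$ is a closure of $\Pcal_1$ that does not depend on $Q$. Theorem~\ref{thm:markov} gives a one-step formula for arbitrary Markov nulls on a countable space. For compact families of Markov and hidden Markov models, Theorem~\ref{thm:compact} shows that $\dstar$ is the smallest relative entropy rate, with no irreducibility or positivity condition.

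The main difficulty is that $\log E_n^\star$ is superadditive only in expectation. Along a path it is neither subadditive nor superadditive (Example~\ref{ex:coins}), so Kingman's theorem does not apply. We instead split the horizon-$n$ projection into one-step factors by dynamic programming, and average these factors \emph{geometrically} over time. Arithmetic averaging, the usual operation on effective nulls, would destroy their product form.

\paragraph{Related Work.}
Growth-optimal betting begins with Kelly \cite{Kelly} and Breiman \cite{Breiman}, and its use for composite testing with \cite{GHK,LRR}. The closest results are those of \cite{RR,Ramdas,DS}, all for independent observations. In that case the almost sure limit and Stein's lemma are due to \cite{DS}, and the optimal stopping times and simultaneous attainment to \cite{Ramdas,DS}. Section~4 of \cite{DS} gives further formulas for the i.i.d.\ rate and uses closures made of subprobability measures. The i.i.d.\ case of our Theorem~\ref{thm:iid} should be compared with them.

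For dependent data, Barron \cite{Barron} and Orey \cite{Orey} treat a single Markov null. Algoet and Cover \cite{AC} treat stationary markets, where the best strategy optimizes one step at a time. In testing terms this corresponds to fork-convex nulls, and most i.i.d.\ and Markov classes are not of that kind \cite{RRLK}. Composite finite-state Markov and hidden Markov hypotheses are studied in \cite{Sethi,GB}. Closure under conditioning, and closure of the polar under products, appear as hypotheses of finite-dimensional Stein lemmas in \cite{BHLP,FFF}.

Our proof borrows three ideas. Deflators come from mathematical finance \cite{KS}, and stationary dual variables appear in the von Neumann--Gale model \cite{AEG}. The passage to the limit is modelled on Kingman's decomposition of a subadditive process, and on Burkholder's proof of it through Koml\'os' theorem \cite{Kingman}. The symmetries used for Markov chains are those of Diaconis and Freedman \cite{DF}.

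\paragraph{Paper outline.}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:point} proves the two main theorems and draws the consequences for testing. Section~\ref{sec:memory} derives the formulas for i.i.d.\ and Markov nulls, and Section~\ref{sec:compact} treats compact families. Section~\ref{sec:examples} gives examples, Section~\ref{sec:composite} treats composite alternatives, and Section~\ref{sec:summary} concludes. The remaining proofs are in Appendix~\ref{sec:omitted}.

\section{Preliminaries}\label{sec:prelim}

Let $\X$ be an arbitrary measurable space and $\Omega=\X^{\mathbb Z}$, with coordinates $X_t$ and shift $T$, so that $X_t\circ T=X_{t+1}$. Put
\[
\Fcal_n=\sigma(X_1,\dots,X_n),\qquad \Gcal_n=\sigma(X_t:t\le n),
\]
with $\Fcal_0$ trivial. The skeptic sees only the filtration $(\Fcal_n)$. The \emph{null} $\Pcal$ is a nonempty set of laws of $(X_1,X_2,\dots)$, which need not be stationary. The \emph{alternative} $Q$ is a $T$-invariant probability measure on $\Omega$, and $Q_n$ is the law of $(X_1,\dots,X_n)$ under $Q$. Every i.i.d.\ law has such a two-sided extension, and so does every stationary law when $\X$ is standard Borel. We write $\Jcal$ for the $\sigma$-field of $T$-invariant events.

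\begin{definition}
The set $\Ecal_n=\Ecal_n(\Pcal)$ of \emph{$e$-variables} consists of the $\Fcal_n$-measurable $V\colon\Omega\to[0,\infty]$ with $\E_P[V]\le1$ for all $P\in\Pcal$. We write $\Ecal_n^b$ for those with $\log V$ bounded. The \emph{effective null} $\Ecal_n^\circ$ is the set of measures $R$ on $\X^n$ with $\int V\,dR\le1$ for all $V\in\Ecal_n$. An \emph{$e$-process} is a nonnegative $(\Fcal_n)$-adapted process $W$ with $\E_P[W_\tau]\le1$ for all $P\in\Pcal$ and all bounded stopping times $\tau$.
\end{definition}

Members of $\Ecal_n^\circ$ have mass at most one. For such measures we set $\KL(\mu\|R)=\E_\mu[-\log\rho]$, where $\rho$ is the density of the part of $R$ that is absolutely continuous with respect to $\mu$.

\begin{proposition}[Larsson, Ramdas and Ruf \cite{LRR}]\label{prop:lrr}
For every $\Pcal$, $Q$ and $n$ there is a $Q$-a.s.\ positive $E_n^\star\in\Ecal_n$, unique up to $Q$-null sets, such that $\E_Q[V/E_n^\star]\le1$ for all $V\in\Ecal_n$, with the convention $\infty/\infty=1$. Moreover,
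\[
a_n=a_n(Q,\Pcal):=\E_Q[\log E_n^\star]=\sup_{V\in\Ecal_n}\E_Q[\log V]=\min_{R\in\Ecal_n^\circ}\KL(Q_n\|R)\in[0,\infty].
\]
\end{proposition}

Taking $V=1$ gives $\E_Q[(\log E_n^\star)^-]\le1$. Markov's inequality and the Borel--Cantelli lemma show that, for every sequence $V_n\in\Ecal_n$,
\begin{equation}\label{eq:compare}
V_n\le n^2E_n^\star\quad\text{for all large $n$, $Q$-a.s.}
\end{equation}

\begin{definition}\label{def:restart}
The null $\Pcal$ is \emph{restartable} if, for all $P\in\Pcal$, $k\ge0$, $n\ge1$ and $V\in\Ecal_n$,
\begin{equation}\label{eq:restart}
\E_P[V\circ T^k\mid\Fcal_k]\le1\qquad P\text{-a.s.}
\end{equation}
\end{definition}

This holds if, for $P\in\Pcal$ and $A\in\Fcal_k$ with $P(A)>0$, the law of $(X_{k+1},X_{k+2},\dots)$ given $A$ is again in $\Pcal$. Each of the following nulls is therefore restartable.
\begin{enumerate}
\item Any class of i.i.d.\ laws, and the class of all exchangeable laws.
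\item The laws of $X$ when $(X_t,S_t)$ is a Markov chain with kernel in a given set and any initial law. The hidden state $S_t$ may lie in any measurable space. This covers Markov chains of any order, hidden Markov models and state space models.
\item The laws with $\E_P[g(X_{t+1})\mid\Fcal_t]\le0$ for all $t$ and all $g$ in a given family of bounded functions.
\end{enumerate}
Any union of restartable nulls is restartable, since enlarging the null shrinks $\Ecal_n$. \emph{From now on $\Pcal$ is restartable unless we say otherwise.}

For $V\in\Ecal_m^b$ and $n\ge1$, define the sliding product
\[
V^{[n]}=\exp\Bigl(\frac1m\sum_{i=0}^{n-m}\log V\circ T^i\Bigr),
\]
where an empty sum is zero.

\begin{lemma}\label{lem:basic}
We have $V^{[n]}\in\Ecal_n$ for $V\in\Ecal_m^b$, and $a_m=\sup_{V\in\Ecal_m^b}\E_Q[\log V]$. The sequence $(a_n)$ is superadditive, so
\[
\dstar=\dstar(Q,\Pcal):=\lim_{n\to\infty}\frac{a_n}{n}=\sup_{n\ge1}\frac{a_n}{n}\in[0,\infty].
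\]
\end{lemma}

\begin{proof}
By \eqref{eq:restart}, a product of shifted $e$-variables on disjoint windows is an $e$-variable. Now $V^{[n]}$ is the geometric mean of $m$ such products, one for each residue of $i$ modulo $m$. It is at most their arithmetic mean, so it lies in $\Ecal_n$. For the second claim, use $V=1/j+(1-1/j)(E_m^\star\wedge j)$ and let $j\to\infty$. Finally, if $V\in\Ecal_n^b$ and $V'\in\Ecal_m^b$, then $V\cdot(V'\circ T^n)\in\Ecal^b_{n+m}$. Stationarity gives $a_{n+m}\ge a_n+a_m$, and Fekete's lemma applies.
\end{proof}

\section{Point $Q$: The Stationary Projection and the Growth Rate}\label{sec:point}

We describe a forecasting rule through its one-step density with respect to $Q$. This avoids both reference measures and regular conditional laws.

\begin{definition}\label{def:deflator}
A \emph{stationary deflator} is a $\Gcal_1$-measurable $r\ge0$ such that, with $r_t=r\circ T^{t-1}$,
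\begin{equation}\label{eq:deflator}
\E_Q[r_1r_2\cdots r_n\,V\mid\Gcal_0]\le1\qquad Q\text{-a.s., for every $n\ge1$ and $V\in\Ecal_n$.}
\end{equation}
Its \emph{cost} is $\E_Q[-\log r]$, which lies in $[0,\infty]$ because $\E_Q[r]\le1$.
\end{definition}

When conditional laws exist, $r$ defines the rule $R(dx_1\mid\text{past})=r\,Q(dx_1\mid\text{past})$. Condition \eqref{eq:deflator} then says that each $e$-variable has mean at most one when $R$ is run forward from almost any past. The cost is the divergence in \eqref{eq:intro}.

\begin{theorem}[Stationary RIPr]\label{thm:ripr}
For every restartable null $\Pcal$ and every stationary $Q$,
\[
\boxed{\ \dstar(Q,\Pcal)=\min\bigl\{\E_Q[-\log r]:\ r\text{ is a stationary deflator}\bigr\}.\ }
\]
\end{theorem}

A minimizer is called a \emph{stationary RIPr}. Its existence gives the following ergodic theorem.

\begin{theorem}[Almost sure growth]\label{thm:smb}
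For every restartable null $\Pcal$ and every stationary $Q$, there is a $\Jcal$-measurable $D\in[0,\infty]$ with $\E_Q[D]=\dstar$ such that
\[
\boxed{\ \lim_{n\to\infty}\frac1n\log E_n^\star=D\qquad Q\text{-a.s.}\ }
\]
In particular $D=\dstar$ if $Q$ is ergodic. Moreover, the following hold $Q$-a.s.
\begin{enumerate}
\item Every sequence $V_n\in\Ecal_n$, and so every $e$-process, has $\limsup_n n^{-1}\log V_n\le D$.
\item The $e$-process $W_n^\star=\sum_{k=1}^n E_k^\star/(k(k+1))$ has $n^{-1}\log W_n^\star\to D$.
\item If $\dstar<\infty$ and $r$ is a stationary RIPr, then $\log E_n^\star=-\sum_{t=1}^n\log r_t+o(n)$.
\end{enumerate}
\end{theorem}

\subsection{Construction of the projection}

The first step splits the projection at a finite horizon into increments, each consecutive run of which is itself a deflator. The natural candidate $\E_Q[1/E_M^\star\mid\Fcal_t]$ may be too small for this, because a projection can lose mass after time $t$. We use a value function instead.

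\begin{lemma}\label{lem:finite}
Suppose $a_M<\infty$. There are $Q$-integrable random variables $\lambda_1,\dots,\lambda_M$, with $\lambda_t$ being $\Fcal_t$-measurable, such that $\sum_{t=1}^M\E_Q[\lambda_t]\le a_M$ and
\begin{equation}\label{eq:run}
\E_Q\bigl[e^{-(\lambda_{u+1}+\dots+\lambda_{u+n})}\,V\circ T^u\,\big|\,\Fcal_u\bigr]\le1
\qquad(u\ge0,\ n\ge1,\ u+n\le M,\ V\in\Ecal_n).
\end{equation}
In particular $\E_Q[e^{-\lambda_t}]\le1$, so $\E_Q[\lambda_t]\ge0$ and $\E_Q[\lambda_t^-]\le1$.
\end{lemma}

\begin{proof}
For $0\le t\le M$, let $\Ccal_t$ be the set of bounded $\Fcal_M$-measurable $U\ge0$ such that $\E_P[U\mid\Fcal_t]\le1$ $P$-a.s.\ for every $P\in\Pcal$. Define, under $Q$,
\begin{equation}\label{eq:Z}
Z_t=\esssup_{U\in\Ccal_t}\ \E_Q[U/E_M^\star\mid\Fcal_t].
\end{equation}
If $U,U'\in\Ccal_t$ and $A\in\Fcal_t$, then $U\one_A+U'\one_{A^c}\in\Ccal_t$. The family in \eqref{eq:Z} is therefore directed upward, and $Z_t$ is the increasing limit of a sequence of its members.

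Let $V\in\Ecal_n$ be bounded and $U\in\Ccal_{u+n}$. Conditioning first on $\Fcal_{u+n}$ and then using \eqref{eq:restart}, we find that $U\cdot(V\circ T^u)\in\Ccal_u$. Hence
\[
\E_Q\bigl[\E_Q[U/E_M^\star\mid\Fcal_{u+n}]\;V\circ T^u\,\big|\,\Fcal_u\bigr]\le Z_u.
\]
Apply monotone convergence along a sequence of $U$'s that attains $Z_{u+n}$, and then along truncations of a general $V\in\Ecal_n$. This gives
\begin{equation}\label{eq:Zsuper}
\E_Q[Z_{u+n}\,V\circ T^u\mid\Fcal_u]\le Z_u.
\end{equation}

Since $\Ccal_0\subseteq\Ecal_M$, Proposition~\ref{prop:lrr} gives $Z_0\le1$. Then \eqref{eq:Zsuper} with $V=1$ gives $\E_Q[Z_t]\le1$. Since $1\in\Ccal_t$, Jensen's inequality gives $\log Z_t\ge-\E_Q[\log E_M^\star\mid\Fcal_t]$, and the right side is integrable. So every $\log Z_t$ is integrable, and $\E_Q[\log Z_M]\ge-a_M$. Put $\lambda_t=\log Z_{t-1}-\log Z_t$. The sum of the means telescopes to at most $a_M$, and \eqref{eq:run} is \eqref{eq:Zsuper} divided by $Z_u$.
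\end{proof}

We also use Koml\'os' theorem \cite{Komlos} in its usual convex form. If $(\ell^N)$ is bounded in $L^1$, there are finite convex combinations of $\{\ell^N:N\ge J\}$ that converge almost surely, as $J\to\infty$, to an integrable limit.

\begin{proof}[Proof of Theorem~\ref{thm:ripr}]
Let $r$ be a stationary deflator of finite cost and let $V\in\Ecal_n^b$. By Jensen's inequality and \eqref{eq:deflator},
\[
\E_Q[\log V]+n\,\E_Q[\log r]\le\log\E_Q[r_1\cdots r_nV]\le0.
\]
So every deflator has cost at least $\dstar$. If $\dstar=\infty$, the deflator $r=0$ attains this bound. Assume now that $\dstar<\infty$, so that $a_M\le M\dstar<\infty$ for every $M$.

\emph{Step 1: averaging over time.}
For $N\ge1$, apply Lemma~\ref{lem:finite} with $M=N+N^2$. The resulting $\lambda_t$ depend on $N$, which we suppress. Set
\begin{equation}\label{eq:ellN}
\ell^N=\frac1{N^2}\sum_{t=N+1}^{M}\lambda_t\circ T^{1-t}.
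\end{equation}
The $t$-th term is a function of $X_{2-t},\dots,X_1$, so $\ell^N$ is $\Gcal_1$-measurable. The omitted terms $t\le N$ have nonnegative means. Together with the convexity of the exponential, this gives
\[
\E_Q[\ell^N]\le\frac{a_M}{N^2}\le\Bigl(1+\frac1N\Bigr)\dstar,\qquad \E_Q[e^{-\ell^N}]\le1.
\]
Thus $(\ell^N)$ is bounded in $L^1(Q)$. Choose convex combinations
\[
\tilde\ell^J=\sum_{N\ge J}w_{J,N}\,\ell^N
\]
that converge a.s.\ to an integrable $\Gcal_1$-measurable $\ell$. We have $\E_Q[e^{-\tilde\ell^J}]\le1$, so the negative parts of the $\tilde\ell^J$ are uniformly integrable. Fatou's lemma then gives $\E_Q[\ell]\le\dstar$. It remains to show that $r=e^{-\ell}$ satisfies \eqref{eq:deflator}.

\emph{Step 2: an approximate deflator inequality.}
Fix $n,k\ge1$, a bounded $V\in\Ecal_n$ and an event $A\in\sigma(X_{1-k},\dots,X_0)$. Let $N\ge\max(n,k)$. Substituting $u=t-j$,
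\[
\sum_{j=1}^n\ell^N\circ T^{j-1}
=\frac1{N^2}\sum_{j=1}^n\ \sum_{u:\,N<u+j\le M}\lambda_{u+j}\circ T^{-u}.
\]
For each of the $N^2-n+1$ values $N\le u\le M-n$, all the indices $j=1,\dots,n$ occur. Their terms add up to
\[
B_u=(\lambda_{u+1}+\dots+\lambda_{u+n})\circ T^{-u}.
\]
There are $n(n-1)$ other terms. Let $\eta^N$ be $N^{-2}$ times the sum of their negative parts. Then $\E_Q[\eta^N]\le n^2/N^2$, and
\[
\Sigma^N:=\sum_{j=1}^n\ell^N\circ T^{j-1}+\eta^N\ \ge\ \frac1{N^2}\sum_{u=N}^{M-n}B_u.
\]
Give the missing weight $(n-1)/N^2$ to the value zero. Convexity of the exponential yields
\[
e^{-\Sigma^N}\le\frac1{N^2}\sum_{u=N}^{M-n}e^{-B_u}+\frac{n-1}{N^2}.
\]
Composing \eqref{eq:run} with $T^{-u}$ and using stationarity gives $\E_Q[e^{-B_u}V\mid X_{1-u},\dots,X_0]\le1$. Since $u\ge k$, the event $A$ belongs to the conditioning $\sigma$-field. Therefore
\begin{equation}\label{eq:approx}
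\E_Q\bigl[\one_A\,V e^{-\Sigma^N}\bigr]\le Q(A)+\frac{n\|V\|_\infty}{N^2}.
\end{equation}

\emph{Step 3: the limit.}
Let $\tilde\Sigma^J=\sum_Nw_{J,N}\Sigma^N$ for $J\ge\max(n,k)$. By convexity, \eqref{eq:approx} holds with $\tilde\Sigma^J$ in place of $\Sigma^N$ and $J$ in place of $N$. The variables $\sum_Nw_{J,N}\eta^N$ have means at most $n^2/J^2$, which are summable, so they tend to zero a.s. Hence $e^{-\tilde\Sigma^J}\to r_1\cdots r_n$ a.s., and Fatou's lemma gives
\[
\E_Q[\one_A\,r_1\cdots r_nV]\le Q(A).
\]
As $k$ varies, the events $A$ form an algebra that generates $\Gcal_0$. By the monotone class theorem the inequality holds for all $A\in\Gcal_0$. Monotone convergence removes the bound on $V$. This proves \eqref{eq:deflator}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smb}]
Define
\[
D=\esssup\Bigl\{\tfrac1m\E_Q[\log V\mid\Jcal]:\ m\ge1,\ V\in\Ecal_m^b\Bigr\}\ge0.
\]
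By Birkhoff's theorem, $n^{-1}\log V^{[n]}\to m^{-1}\E_Q[\log V\mid\Jcal]$ a.s. The essential supremum is the supremum of a countable subfamily, so \eqref{eq:compare} gives
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1n\log E_n^\star\ge D\qquad Q\text{-a.s.}
\end{equation}
Lemma~\ref{lem:basic} gives $\E_Q[D]\ge\dstar$. Since $\E_Q[(\log E_n^\star)^+]\le a_n+1$, Fatou's lemma and \eqref{eq:lower} give $\E_Q[D]\le\dstar$.

On $\{D=\infty\}$ there is nothing more to prove. Take $c<\infty$ with $Q(D\le c)>0$, and let $Q'=Q(\,\cdot\mid D\le c)$. This law is stationary. For $V\in\Ecal_m^b$ we have $m^{-1}\E_{Q'}[\log V]\le\E_{Q'}[D]$, so
\[
\dstar(Q',\Pcal)\le\E_{Q'}[D]\le c.
\]
Let $r$ be a stationary RIPr for $Q'$. Then $\E_{Q'}[r_1\cdots r_nE_n^\star]\le1$, so $r_1\cdots r_nE_n^\star\le n^2$ for all large $n$, $Q'$-a.s. Birkhoff's theorem gives
\begin{equation}\label{eq:upper}
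\limsup_{n\to\infty}\frac1n\log E_n^\star\le D':=\E_{Q'}[-\log r\mid\Jcal]\qquad Q'\text{-a.s.}
\end{equation}
By \eqref{eq:lower} and \eqref{eq:upper}, $D\le D'$ holds $Q'$-a.s. But $\E_{Q'}[D']=\dstar(Q',\Pcal)\le\E_{Q'}[D]<\infty$. So $D=D'$, and the limit exists and equals $D$ on $\{D\le c\}$. Let $c\to\infty$.

Claim (1) now follows from \eqref{eq:compare}. The process $W^\star$ is nondecreasing and its limit has mean at most one under every $P\in\Pcal$, so it is an $e$-process. Claim (2) follows from (1) and $W_n^\star\ge E_n^\star/(n(n+1))$. For (3), the argument for \eqref{eq:upper} applies to $Q$ itself and gives $D\le\E_Q[-\log r\mid\Jcal]$. Both sides have mean $\dstar$, so they are equal.
\end{proof}

\subsection{Sequential testability}

A level-$\alpha$ test is an $(\Fcal_n)$-stopping time $\tau$ with $P(\tau<\infty)\le\alpha$ for all $P\in\Pcal$. It has power one against $Q$ if $Q(\tau<\infty)=1$. The next corollary extends the testing results of \cite{RR,DS} to dependent data.

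\begin{corollary}\label{cor:testing}
Let $\Pcal$ be restartable and let $Q$ be ergodic.
\begin{enumerate}
\item A power-one test exists at some level $\alpha\in(0,1)$ if and only if one exists at every level, if and only if $\dstar>0$.
\item For every $\beta\in(0,1)$,
\[
-\frac1n\log\ \inf\Bigl\{\sup_{P\in\Pcal}P(A):\ A\in\Fcal_n,\ Q(A)\ge\beta\Bigr\}\longrightarrow\dstar.
\]
\item Suppose $0<\dstar<\infty$. The level-$\alpha$ tests $\tau_\alpha=\inf\{n:W_n^\star\ge1/\alpha\}$ satisfy $\tau_\alpha/\log(1/\alpha)\to1/\dstar$ $Q$-a.s.\ as $\alpha\downarrow0$. Any level-$\alpha$ tests $\sigma_\alpha$ satisfy $Q\bigl(\sigma_\alpha\le(1-\varepsilon)\log(1/\alpha)/\dstar\bigr)\to0$ for every $\varepsilon\in(0,1)$.
\item There are deterministic times $t_k\uparrow\infty$ and a test supermartingale $(S_{t_k})$ for $\Pcal$ on the reduced filtration $(\Fcal_{t_k})$ with $t_k^{-1}\log S_{t_k}\to\dstar$ $Q$-a.s.
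\end{enumerate}
\end{corollary}

\begin{remark}[Arbitrary nulls]\label{rem:hull}
Given any null $\Pcal$, let $\Pcal^+$ consist of the laws of $(X_{k+1},X_{k+2},\dots)$ given $A$, over all $P\in\Pcal$, $k\ge0$ and $A\in\Fcal_k$ with $P(A)>0$. This class is closed under the same operation, so it is restartable. Its $e$-variables are exactly those that satisfy \eqref{eq:restart} for all $P\in\Pcal$ and $k\ge0$. For \emph{every} null, our theorems thus give the best rate among bets that may be placed at any time.

Suppose that $\Pcal$ satisfies \eqref{eq:restart} with $1$ replaced by constants $C_n=e^{o(n)}$. Then
\[
\Ecal_n(\Pcal^+)\subseteq\Ecal_n(\Pcal)\subseteq C_n\Ecal_n(\Pcal^+).
\]
By \eqref{eq:compare}, the numeraires of $\Pcal$ and $\Pcal^+$ have the same almost sure growth rate. This covers, for example, stationary finite-state chains whose transition probabilities are bounded below.
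\end{remark}

\section{When the Projection Has Finite Memory}\label{sec:memory}

Let $\phi$ be a measurable involution of $\X^k$. Let $\phi_s\colon\Omega\to\Omega$ apply $\phi$ to the coordinates $s+1,\dots,s+k$ and leave the others unchanged. We call $\phi$ a \emph{local symmetry} if every $\phi_s$ with $s\ge0$ preserves $Q$ and each $P\in\Pcal$.

\begin{lemma}\label{lem:symmetry}
Suppose $\dstar<\infty$. The stationary RIPr constructed in the proof of Theorem~\ref{thm:ripr} satisfies $r\circ\phi_{-k}=r$ $Q$-a.s., for every $k$ and every local symmetry $\phi$ of $\X^k$.
\end{lemma}

\begin{proof}
Let $s\ge0$ and $s+k\le t\le M$. Composition with $\phi_s$ maps $\Ecal_M$ onto itself and preserves $Q$. By uniqueness of the numeraire, $E_M^\star\circ\phi_s=E_M^\star$ a.s. The map $\phi_s$ also preserves $\Fcal_t$, so it commutes with conditional expectation given $\Fcal_t$, under $Q$ and under each $P$. It therefore maps $\Ccal_t$ onto itself, and \eqref{eq:Z} gives $Z_t\circ\phi_s=Z_t$ a.s. Consequently $\lambda_t\circ\phi_{t-1-k}=\lambda_t$ for $t>k$.

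Since $T^{1-t}\circ\phi_{-k}=\phi_{t-1-k}\circ T^{1-t}$, every term of \eqref{eq:ellN} is invariant under $\phi_{-k}$ once $N\ge k$. Invariance passes to convex combinations and, because $\phi_{-k}$ preserves $Q$, to the a.s.\ limit.
\end{proof}

We first apply this to the nulls of \cite{RR}. Let $\Pcal_1$ be any nonempty set of probability measures on $\X$, and let $\Pcal$ be the corresponding class of i.i.d.\ laws. Define
\[
\overline{\Pcal}_1=\bigl\{R\text{ a measure on }\X:\ R^{\otimes n}\in\Ecal_n^\circ\text{ for every }n\ge1\bigr\}\supseteq\Pcal_1.
\]
The multi-information rate of $Q$ is
\[
I(Q)=\sup_{n\ge1}\frac1n\KL(Q_n\|Q_1^{\otimes n}).
\]
It vanishes exactly when $Q$ is i.i.d. On a finite alphabet it is the entropy of $X_1$ minus the entropy rate.

\begin{theorem}\label{thm:iid}
For every i.i.d.\ null on any measurable space, and every ergodic $Q$,
\[
\boxed{\ \dstar(Q,\Pcal)=I(Q)+\min_{R\in\overline{\Pcal}_1}\KL(Q_1\|R).\ }
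\]
\end{theorem}

\begin{proof}
\emph{I.i.d.\ alternatives.}
Suppose first that $Q=Q_1^{\otimes\mathbb Z}$, and write $d_0$ for its rate. For $R\in\overline{\Pcal}_1$, Proposition~\ref{prop:lrr} gives $a_n\le n\KL(Q_1\|R)$, so $d_0\le\KL(Q_1\|R)$. This settles the case $d_0=\infty$.

If $d_0<\infty$, note that exchanging the first and last letters of a word is a local symmetry. By Lemma~\ref{lem:symmetry}, $r$ is a.s.\ invariant under the exchange of $X_0$ with any earlier coordinate. These exchanges generate all finite permutations of $(X_0,X_{-1},\dots)$. By Fubini's theorem and the Hewitt--Savage law \cite{HS}, $r$ is a.s.\ a function $\rho(X_1)$. Then \eqref{eq:deflator} says that $R=\rho\,Q_1$ lies in $\overline{\Pcal}_1$, and $\KL(Q_1\|R)$ is the cost $d_0$.

\emph{Upper bound for ergodic $Q$.}
Let $d_0$ still denote the rate of $Q_1^{\otimes\mathbb Z}$. We must show that $\dstar=I(Q)+d_0$. If both terms are finite, the measure $R=\rho\,Q_1$ just found gives
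\[
a_n\le\KL(Q_n\|R^{\otimes n})=\KL(Q_n\|Q_1^{\otimes n})+n\KL(Q_1\|R)\le n\bigl(I(Q)+d_0\bigr).
\]

\emph{Lower bound.}
We multiply a bet on the order of the sample by a bet on its unordered values. Fix a finite measurable partition of $\X$, and let $Y_t$ be the cell that contains $X_t$. Let $q$ be the probability mass function of $Y_{1:n}=(Y_1,\dots,Y_n)$ under $Q$, and let $\nu(y)$ be the number of distinct rearrangements of a word $y$. Put $G_n=q(Y_{1:n})\,\nu(Y_{1:n})$. The average of $G_n$ over all permutations of the sample is at most one. Hence $G_nU\in\Ecal_n$ for every permutation-invariant $U\in\Ecal_n$.

Write $H$ for entropy and $h(Y)$ for the entropy rate of $Y$. By the ergodic theorem and Stirling's formula, $n^{-1}\log\nu(Y_{1:n})\to H(Y_1)$ a.s.\ and boundedly. Therefore
\[
\frac1n\E_Q[\log G_n]\longrightarrow H(Y_1)-h(Y)=I(Y),
\]
where $I(Y)$ is the multi-information rate of the quantized process. Relative entropy on $\X^n$ is the supremum of its values on such product partitions. Exchanging two suprema shows that the supremum of $I(Y)$ over partitions is $I(Q)$. Taking $U=1$ settles the case $I(Q)=\infty$, so assume that $I(Q)<\infty$.

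For bounded measurable $f$ on $\X^m$ and $n\ge m$, let $u_n(f)$ be the average of $f(X_{i_1},\dots,X_{i_m})$ over all $m$-tuples of distinct indices in $\{1,\dots,n\}$. Put $k=\lfloor n/m\rfloor$. As in Hoeffding \cite{Hoeffding}, $k\,u_n(f)$ is an average of sums of $f$ over $k$ disjoint $m$-tuples. So Jensen's inequality gives, for every law $P$ on $\X$,
\begin{equation}\label{eq:hoeffding}
\E_{P^{\otimes n}}\bigl[e^{k\,u_n(f)}\bigr]\le\bigl(\E_{P^{\otimes m}}[e^f]\bigr)^k.
\end{equation}
We claim that
\begin{equation}\label{eq:ustat}
\E_Q[u_n(f)]\longrightarrow\E_{Q_1^{\otimes m}}[f].
\end{equation}
If $g$ is constant on the cells of a finite product partition, then \eqref{eq:ustat} holds for $g$ by the ergodic theorem. Such functions $g$ approximate $f$ in $L^1(Q_1^{\otimes m})$, with $\|g\|_\infty\le\|f\|_\infty$. The Donsker--Varadhan inequality and \eqref{eq:hoeffding} give, for $\beta>0$,
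\[
\beta k\,\E_Q[u_n(|f-g|)]\le nI(Q)+k\log\E_{Q_1^{\otimes m}}\bigl[e^{\beta|f-g|}\bigr].
\]
Divide by $\beta k$ and let $n\to\infty$. The resulting bound is as small as we like if we first take $\beta$ large and then take $g$ close to $f$. This proves \eqref{eq:ustat}.

Now let $V\in\Ecal_m^b$ and $U=e^{k\,u_n(\log V)}$. This variable is permutation-invariant, and it lies in $\Ecal_n$ by \eqref{eq:hoeffding}. Using $G_nU$ and \eqref{eq:ustat}, we obtain
\[
\dstar\ge I(Y)+\frac1m\E_{Q_1^{\otimes m}}[\log V].
\]
The supremum of the right side over partitions, $m$ and $V$ is $I(Q)+d_0$.
\end{proof}

For i.i.d.\ alternatives, the classical formula $\KLinf$ is therefore always correct once $\Pcal_1$ is replaced by $\overline{\Pcal}_1$, and the infimum is then attained.

Next let $\X$ be countable and let $\Kcal$ be any nonempty set of transition matrices. Let $\Pcal$ consist of all Markov chains with matrix in $\Kcal$ and any initial law. Let $\overline{\Kcal}\supseteq\Kcal$ be the set of nonnegative matrices $R$ such that, for every state $x$ and every $n$, the measure
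\[
(y_1,\dots,y_n)\mapsto R(x,y_1)R(y_1,y_2)\cdots R(y_{n-1},y_n)
\]
belongs to $\Ecal_n^\circ$.

\begin{theorem}\label{thm:markov}
If $Q$ is a stationary irreducible Markov chain with transition matrix $q$ and marginal $\pi$, then
\[
\boxed{\ \dstar(Q,\Pcal)=\min_{R\in\overline{\Kcal}}\ \sum_x\pi(x)\,\KL\bigl(q(x,\cdot)\,\|\,R(x,\cdot)\bigr).\ }
\]
\end{theorem}

\begin{proof}
Each $R\in\overline{\Kcal}$ gives the stationary deflator $R(X_0,X_1)/q(X_0,X_1)$, whose cost is the displayed sum. Conversely, a deflator of the form $\rho(X_0,X_1)$ gives the matrix $\rho(x,y)q(x,y)$ in $\overline{\Kcal}$, with the same cost. It suffices to show that, when $\dstar<\infty$, the RIPr of Lemma~\ref{lem:symmetry} has this form.

Given $X_0=x$, the past splits into excursions $\xi_1,\xi_2,\dots$ from $x$ to $x$, numbered backward from time $0$. The reversed chain is recurrent and Markov, so these excursions are i.i.d. They are also independent of $X_1$.

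Fix $i$ and $k$. For a word of length $k$, consider its complete excursions from its last letter, numbered backward. Let $\phi$ exchange the $i$-th and $(i+1)$-th of them if both exist, and do nothing otherwise. This involution preserves the first letter, the last letter and all transition counts. So it preserves the law of every time-homogeneous Markov chain, and it is a local symmetry.

Letting $k\to\infty$ in Lemma~\ref{lem:symmetry}, we see that $r$ is a.s.\ invariant under the exchange of $\xi_i$ and $\xi_{i+1}$, for every $i$. By the Hewitt--Savage law, $r$ is a.s.\ constant given $(X_0,X_1)$.
\end{proof}

\section{When the Rate Equals $\KLinf$}\label{sec:compact}

Ram and Ramdas showed that $\dstar=\KLinf$ for weakly compact i.i.d.\ nulls. We now prove the counterpart for models with memory and hidden states.

Let $\X$ be Polish, $\Ssf$ finite and $\Theta$ a compact metric space. For each $\theta\in\Theta$, let $(X_t,S_t)$ be a Markov chain on $\X\times\Ssf$. Let $P_{\theta,x,s}$ be the law of $(X_1,X_2,\dots)$ when $(X_1,S_1)=(x,s)$. Assume that $\theta\mapsto P_{\theta,x,s}$ is weakly continuous for every $(x,s)$. Let $\Pcal_\theta$ be the set of laws obtained from all initial distributions. For $O\subseteq\Theta$ put $\Pcal_O=\bigcup_{\theta\in O}\Pcal_\theta$, and let $\Pcal=\Pcal_\Theta$. Finally, define
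\[
P_{\theta,x}=\frac1{|\Ssf|}\sum_{s\in\Ssf}P_{\theta,x,s},\qquad
P_\theta=\int P_{\theta,x}\,Q_1(dx),
\]
and let $K_n(\theta)$ be the divergence from $Q_n$ to the law of $(X_1,\dots,X_n)$ under $P_\theta$.

\begin{theorem}\label{thm:compact}
For every ergodic $Q$, the limit $K(\theta)=\lim_nK_n(\theta)/n$ exists for each $\theta$, and
\[
\boxed{\ \dstar(Q,\Pcal)=\min_{\theta\in\Theta}K(\theta).\ }
\]
\end{theorem}

This covers autoregressions with or without regime switching, and hidden Markov models whose emission laws range over any weakly compact set. The chains may be reducible or periodic, and they need not have densities.

\begin{proof}
Let $f$ be bounded and continuous on $\X^m$, and let $O\subseteq\Theta$ be open and nonempty. Put
\[
g_O(x)=\sup_{\theta'\in O}\E_{P_{\theta',x}}[e^f],\qquad V=\frac{e^{f(X_1,\dots,X_m)}}{|\Ssf|\,g_O(X_1)}.
\]
By continuity the supremum can be taken over a countable set, so $g_O$ is measurable. Since $P_{\theta',x,s}\le|\Ssf|P_{\theta',x}$, we have $V\in\Ecal_m^b(\Pcal_O)$. As $O$ shrinks to $\theta$, bounded convergence and Jensen's inequality give
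\[
\E_Q[\log V]\to\E_Q[f]-\int\log\E_{P_{\theta,x}}[e^f]\,Q_1(dx)-\log|\Ssf|
\ \ge\ \E_Q[f]-\log\E_{P_\theta}[e^f]-\log|\Ssf|.
\]
By the Donsker--Varadhan formula, the supremum of the right side over $f$ is $K_m(\theta)-\log|\Ssf|$. Since $P_\theta\in\Pcal_\theta$, it follows that
\[
K_m(\theta)-\log|\Ssf|\le a_m(Q,\Pcal_\theta)\le K_m(\theta).
\]
So $K(\theta)$ exists and equals $\dstar(Q,\Pcal_\theta)$, which is at least $\dstar(Q,\Pcal)$.

The same computation shows the following. For every $c<K(\theta)$ there are an integer $m$, an open set $O\ni\theta$ and $V\in\Ecal_m^b(\Pcal_O)$ with $\E_Q[\log V]>cm$. In particular $K>c$ on $O$. So $K$ is lower semicontinuous and attains its minimum.

Let $c<\min K$. Cover $\Theta$ by finitely many such sets $O_1,\dots,O_J$, with $e$-variables $V_1,\dots,V_J$. Each $\Pcal_{O_j}$ is restartable, so $V_j^{[n]}\in\Ecal_n(\Pcal_{O_j})$ and hence $\min_jV_j^{[n]}\in\Ecal_n(\Pcal)$. By the ergodic theorem this minimum grows at a rate above $c$. Theorem~\ref{thm:smb}(1) gives $\dstar(Q,\Pcal)\ge c$.
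\end{proof}

\section{Counterexamples and Structural Examples}\label{sec:examples}

We first show that restartability cannot be replaced by stationarity of the null. Failures of this kind for simple nulls go back to Shields \cite{Shields}.

\begin{proposition}\label{prop:nolimit}
There are a class $\Pcal$ of stationary ergodic binary laws and an ergodic $Q$ for which $n^{-1}\log E_n^\star$ does not converge.
\end{proposition}

\begin{proof}
Let $Q$ be the point mass on the sequence of ones, and put $n_j=j!$. Let $P_j$ be a uniformly random shift of the periodic sequence whose period consists of $n_j$ ones followed by zeros and has length $n_j2^{n_j}$. Take $\Pcal=\{P_j:j\ge1\}$. Then
\[
P_j(X_1=\dots=X_n=1)=\frac{(n_j-n+1)^+}{n_j2^{n_j}},
\]
and $E_n^\star$ is $Q$-a.s.\ the reciprocal of the supremum of these numbers over $j$. At $n=n_j$ we get $\log E_n^\star\le n\log2+\log n$. At $n=n_j+1$ we get $\log E_n^\star\ge n_{j+1}\log2$. So the lower limit is at most $\log2$ and the upper limit is infinite.
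\end{proof}

\begin{example}[The whole past can be needed]
Let $\X$ be finite and let $\Pcal$ consist of one i.i.d.\ law with positive probabilities $p(x)$. Then $r=p(X_1)/Q(X_1\mid\Gcal_0)$ is a stationary deflator. Applying \eqref{eq:deflator} to $V=\one\{X_1=x\}/p(x)$ shows that it dominates every other one. So it is the unique stationary RIPr, and it has finite memory only if $Q$ is Markov of finite order. Here Theorem~\ref{thm:smb} is the Shannon--McMillan--Breiman theorem.
\end{example}

\begin{example}[Geometric and arithmetic means]\label{ex:coins}
Take the i.i.d.\ null generated by the two coins $P=(\frac14,\frac34)$ and $P'=(\frac34,\frac14)$, and let $Q$ be a fair coin, as in \cite{RR}. Then $E_1^\star=1$. The numeraire $E_2^\star$ is the likelihood ratio against $\frac12(P^{\otimes2}+P'^{\otimes2})$, and it takes the values $\frac45$ and $\frac43$. So $\log E_n^\star$ is neither subadditive nor superadditive along paths.

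The null is compact, so $\dstar=\KLinf=\frac12\log\frac43$. The minimum in Theorem~\ref{thm:iid} is attained by $P$, by $P'$, and by their geometric mean $(\frac{\sqrt3}4,\frac{\sqrt3}4)$, which has mass below one. Thus the stationary RIPr need not be unique. The arithmetic mean of the two coins is $Q_1$. It is the RIPr at horizon one, but it does not belong to $\overline{\Pcal}_1$.
\end{example}

\section{Composite Alternatives and the Uniform Growth Rate}\label{sec:composite}

Now suppose the skeptic knows only that $Q$ lies in a nonempty set $\Qcal$ of stationary laws. The i.i.d.\ versions of the first two statements below are in \cite{Ramdas,DS}. The third evaluates the worst-case rate considered in \cite{RR}.

\begin{theorem}\label{thm:composite}
Let $\Pcal$ be restartable.
\begin{enumerate}
\item Suppose that all laws in $\Qcal$ are ergodic, and let $\alpha\in(0,1)$. A level-$\alpha$ test with power one against every $Q\in\Qcal$ exists if and only if there are countably many $V_j\in\bigcup_n\Ecal_n$ such that each $Q\in\Qcal$ has $\E_Q[V_j]>1$ for some $j$.
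\item Suppose in addition that $\{Q_n:Q\in\Qcal\}$ is separable in total variation for every $n$. Then a single $e$-process $W$ satisfies $n^{-1}\log W_n\to\dstar(Q,\Pcal)$ $Q$-a.s., for every $Q\in\Qcal$.
\item Suppose instead that $\Qcal$ is convex, and compact in the topology generated by the maps $Q\mapsto\E_Q[f]$, where $f$ is bounded and $\Fcal_n$-measurable for some $n$. Then
\[
\lim_{n\to\infty}\frac1n\sup_{V\in\Ecal_n}\inf_{Q\in\Qcal}\E_Q[\log V]=\min_{Q\in\Qcal}\dstar(Q,\Pcal).
\]
\end{enumerate}
\end{theorem}

By (2), on a countable alphabet one $e$-process is optimal against \emph{all} ergodic alternatives at once. On $\mathbb R^d$ the same holds for all ergodic alternatives whose finite-dimensional marginals have Lebesgue densities.

\section{Summary}\label{sec:summary}

For every restartable null and every stationary alternative, the optimal growth rate of wealth is the one-step divergence to a stationary reverse information projection. This projection plays for the infinite sequence the role that the RIPr of \cite{LRR} plays for a fixed sample. For ergodic alternatives it yields the almost sure growth of the numeraires, the Stein exponent and the first-order rejection time. Its symmetries give explicit formulas for i.i.d.\ and Markov nulls.

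The results are first order. We give no speed of convergence, and we do not bound expected rejection times from above, since ergodicity alone gives no control of their tails. For nulls that are not restartable, a growth rate need not exist.

\appendix

\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Corollary~\ref{cor:testing}]
(1) If $\dstar>0$, then $W_n^\star\to\infty$ $Q$-a.s., and thresholding at $1/\alpha$ gives a level-$\alpha$ test with power one. Conversely, let $\tau$ have level $\alpha<1$ and power one. For large $n$, the $e$-variable $V=\one\{\tau\le n\}/\alpha$ has $\E_Q[V]>1$. The function $\varepsilon\mapsto\E_Q[\log(1-\varepsilon+\varepsilon V)]$ vanishes at zero and has positive derivative there. So $a_n>0$ and $\dstar>0$.

(2) For $c<\dstar$, the event $\{\log E_n^\star\ge nc\}$ has probability at most $e^{-nc}$ under every null law, and its $Q$-probability tends to one. This gives the lower bound on the exponent. For the converse, let $A\in\Fcal_n$ and $\alpha>0$ satisfy $\sup_PP(A)\le\alpha$. Then $\one_A/\alpha\in\Ecal_n$, so Proposition~\ref{prop:lrr} gives, for every real $z$,
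\begin{equation}\label{eq:converse}
Q(A)\le\alpha e^z+Q(\log E_n^\star>z).
\end{equation}
Take $z=nc$ with $c>\dstar$. The last term tends to zero, so $Q(A)\ge\beta$ forces $\alpha\ge\frac12\beta e^{-nc}$ for large $n$.

(3) Each $W_n^\star$ is finite $Q$-a.s., and $n^{-1}\log W_n^\star\to\dstar$. This gives the first claim. For the second, apply \eqref{eq:converse} with
\[
n=\lfloor(1-\varepsilon)\log(1/\alpha)/\dstar\rfloor,\qquad A=\{\sigma_\alpha\le n\},\qquad z=(1-\varepsilon/2)\log(1/\alpha).
\]
Both terms on the right tend to zero.

(4) If $\dstar=0$, take $S=1$. Otherwise choose positive numbers $c_j<\dstar$ increasing to $\dstar$. Then choose integers $m_j\uparrow\infty$ with $Q(\log E_{m_j}^\star<c_jm_j)\le2^{-j}$. Put $t_k=m_1+\dots+m_k$ and
\[
S_{t_k}=\prod_{j=1}^k\frac{1+E_{m_j}^\star\circ T^{t_{j-1}}}{2}.
\]
This is a test supermartingale by \eqref{eq:restart}. Every factor is at least $\frac12$. By stationarity and the Borel--Cantelli lemma, the $j$-th factor is at least $\frac12e^{c_jm_j}$ for all large $j$, $Q$-a.s. So the lower limit of $t_k^{-1}\log S_{t_k}$ is at least $\dstar$. Theorem~\ref{thm:smb}(1) bounds the upper limit.
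\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:composite}]
Given any sequence $U_j\in\Ecal^b_{m_j}$, define
\begin{equation}\label{eq:mixture}
W_n=\sum_{k=1}^n\frac1{k(k+1)}\sum_{j\ge1}2^{-j}U_j^{[k]}.
\end{equation}
By Lemma~\ref{lem:basic} this is a nondecreasing $e$-process. Under every ergodic $Q$, Birkhoff's theorem gives
\begin{equation}\label{eq:mixrate}
\liminf_{n\to\infty}\frac1n\log W_n\ge\sup_j\frac1{m_j}\E_Q[\log U_j]\qquad\text{a.s.}
\end{equation}

(1) Given a power-one test $\tau$, take $V_n=\one\{\tau\le n\}/\alpha$. Conversely, given the $V_j$, enumerate the variables $1-\varepsilon+\varepsilon(V_j\wedge c)$, over all $j$, rational $\varepsilon\in(0,1)$ and integers $c\ge1$. Use them as the $U_j$ in \eqref{eq:mixture}. The right side of \eqref{eq:mixrate} is then positive for each $Q\in\Qcal$, so thresholding $W$ at $1/\alpha$ has power one.

(2) Fix integers $m$ and $c$. The maps $Q_m\mapsto\E_Q[\log U]$, for $U\in\Ecal_m$ with $|\log U|\le c$, are uniformly Lipschitz in total variation. Choose maximizing sequences at the points of a countable dense subset of $\{Q_m:Q\in\Qcal\}$. This gives a countable subfamily with the same supremum at every $Q\in\Qcal$. Use all these subfamilies, over $m$ and $c$, in \eqref{eq:mixture}. By Lemma~\ref{lem:basic}, the right side of \eqref{eq:mixrate} is $\dstar(Q,\Pcal)$. Theorem~\ref{thm:smb}(1) gives the matching upper bound.

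(3) Write $b_n=\sup_{V\in\Ecal_n}\inf_{Q\in\Qcal}\E_Q[\log V]$. On the convex set $\Ecal_n^b$, the payoff $\E_Q[\log V]$ is concave in $V$. It is affine and continuous in $Q$. Since $\Qcal$ is compact and convex, Fan's minimax theorem \cite{Fan} gives
\[
b_n\ge\sup_{V\in\Ecal_n^b}\min_{Q\in\Qcal}\E_Q[\log V]=\min_{Q\in\Qcal}a_n(Q,\Pcal)\ge b_n.
\]
So $(b_n)$ is superadditive, and $b_n/n$ converges. Along $n=2^k$, the lower semicontinuous functions $a_n(\cdot,\Pcal)/n$ increase to $\dstar(\cdot,\Pcal)$. On a compact set their minima increase to the minimum of the limit.
\end{proof}

\end{document}
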